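# Four-qubit entanglement through one separable slice: a short proof of the geometric atlas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holweck, Luque and Thibon proved that the nullcone of four qubits has four components of dimension 11 and consists of 30 orbits, and they identified the closure of each orbit. We give a short proof that needs neither Lie theory nor a computer. Every nilpotent state has a separable slice, and this turns the classification into the reduction of a quadratic polynomial in three variables. The slices also separate the orbits, and they give the inclusions and the dimensions. The same method, together with binary quartics, yields the 17 further classes of the third secant variety. A few entries of the original diagrams and tables are corrected.

## I. Introduction

A basic problem of Quantum Information Theory is to decide when two states can be converted into each other by stochastic local operations and classical communication (SLOCC). For three qubits there are six classes [7]. For four qubits there are infinitely many, arranged in nine families [18, 5]. Finitely many of them lie in the *nullcone*, where all invariants without constant term vanish.

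The main theorem of Holweck, Luque and Thibon [10, Theorem 1] is an atlas of the nullcone: its components, its 30 orbits, their normal forms, dimensions and inclusions, and a geometric construction of each orbit closure. Their proof evaluates covariants, of degree up to 12, on 11662 forms by computer. To know that no orbit has been missed, it appeals to the count obtained from the Kostant–Sekiguchi correspondence. A second result [10, Theorem 3] adds 17 classes of the third secant variety.

The other determinations of the nilpotent orbits known to us pass through the symmetric pair $(\mathfrak{so}_8,\mathfrak{so}_4\oplus\mathfrak{so}_4)$. Đoković, Lemire and Sekiguchi [8] obtained the closure ordering in that setting, and the lists in [3, 5, 6] rest on this theory. Kraft and Wallach [12] studied the components of the nullcone by means of one-parameter subgroups, and their work is the closest antecedent of our Proposition 1. Sorting states by their pencil of slices is the idea of Lamata *et al.* [13], whose list was corrected by Backens [1]. States are written as multiaffine polynomials in, for instance, [15, 17].

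The purpose of this paper is to prove the atlas directly. The Hilbert–Mumford criterion shows in two lines that a nilpotent state has a separable slice. The state can then be written as
$$q(x_1,x_2,x_3)+x_4,\qquad \deg q\le 2,$$
and translating the variables produces all the normal forms. No classification of tensors is assumed for the nullcone, not even that of three qubits.

The arXiv text of [10], whose numbering we follow, needs three corrections. Four edges of its Figure 1 and twelve edges of its Figure 3 are not inclusions, and one dimension should be 11 instead of 12. We prove the corrected statements and justify the changes in Remarks 1 and 2. Our recognition algorithms use slices in place of the covariants of [10], whose values we neither use nor recompute.

Section II collects the tools. Section III contains the whole proof of the main theorem. Section IV extends the argument to the third secant variety.

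### Notations

We write $|j_1j_2j_3j_4\rangle$ as $x_1^{j_1}x_2^{j_2}x_3^{j_3}x_4^{j_4}$. Thus $\mathcal H=V_1\otimes V_2\otimes V_3\otimes V_4$, with $V_i=\langle 1,x_i\rangle$, is the space of complex polynomials
$$f=\sum_{I\subset\{1,2,3,4\}} f_I\,x_I,\qquad x_I=\prod_{i\in I}x_i .$$
A *state* is a nonzero $f$. Two states are *equivalent* if they lie in the same orbit of $G=GL_2(\mathbb C)^4$. Varieties and dimensions are taken in $\mathbb P^{15}=\mathbb P(\mathcal H)$, where $G$ and $SL_2(\mathbb C)^4$ have the same orbits.

A *product* is a product of polynomials in one variable each, and zero counts as a product. The nonzero products form the Segre variety $X$. The letters $i,j,k,l$ denote distinct indices whenever they occur together.

The group $G$ contains the translations $x_i\mapsto x_i+b$, the rescalings of $f$ and of each variable, and the *flips*, which exchange $1$ and $x_i$ in $V_i$. If the exponent vectors of the monomials of $f$ are affinely independent, rescalings make all its nonzero coefficients equal to 1. This applies to every normal form below.

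## II. Toolbox: invariants and slices

### A. Invariant theory

A state is *nilpotent* if every homogeneous $SL_2^4$-invariant of positive degree vanishes on it. The nilpotent states form the nullcone $\mathcal N$.

The Hilbert–Mumford criterion [16] says that $f$ is nilpotent if and only if some one-parameter subgroup of $SL_2^4$ sends $f$ to $0$ in the limit. After diagonalizing the subgroup, it reads as follows.

**(HM)** *A state is nilpotent if and only if, for some integers $a_1,\dots,a_4\ge0$, it is equivalent to a polynomial all of whose monomials $x_I$ satisfy $\sum_{i\in I}a_i<\sum_{i\notin I}a_i$.*

The determinant forms of the four spaces $V_i$ give the quadratic invariant
$$B(f)=\sum_{I\subset\{1,2,3\}}(-1)^{|I|}f_I\,f_{I^c},$$
where $I^c$ is the complement in $\{1,2,3,4\}$.

We also use Cayley's hyperdeterminant $\operatorname{Det}$ of three qubits [9]. For a polynomial in $x,y,z$, take the determinant of its $2\times2$ coefficient matrix in $x,y$, and then the discriminant of the resulting quadratic in $z$. The vanishing of $\operatorname{Det}$ is preserved by $GL_2^3$ and by permutations of the variables. From the definition,
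$$\operatorname{Det}(e\,xy+ax+by+cz+t)=(ce)^2,\qquad \operatorname{Det}(xy+xz+yz+t)=4t. \tag{1}$$

### B. Geometry

A *slice* of $f$ in direction $i$ is its contraction $uf$ with a nonzero $u\in V_i^*$. Up to scalars, the slices are the polynomials $f|_{x_i=t}$, for $t\in\mathbb C$, and the derivative $\partial_if$. Define

- $F(f)$ as the set of directions in which some slice is zero;
- $S(f)$ as the set of directions in which some slice is a product;
- $T(f)$ as the set of directions in which every slice has $\operatorname{Det}=0$.

These sets are constant on orbits. The conditions $i\in F$, $i\in S$ and $i\in T$ are closed, the first two because $\mathbb P(V_i^*)$ is complete. Hence **the three sets can only grow when we pass from an orbit to a point of its closure.**

To compute $S$, note that $h+z$ is not a product if $h$ is nonconstant and does not involve the variable $z$.

**Lemma 1.**

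(a) *A state has $4\in S(f)$ if and only if it is equivalent to some $g(x_1,x_2,x_3)+d\,x_4$ with $d\in\mathbb C$.*

(b) *A polynomial in $x_1,\dots,x_m$, with $1\le m\le3$, is equivalent to some $h(x_1,\dots,x_{m-1})+d\,x_m$.*

(c) *Up to a permutation of the qubits, a state with a product slice is equivalent to some $g(x_1,x_2,x_3)+x_4$.*

*Proof.* (a) Act on $V_4$ so that the product slice is $\partial_4f$, and on the other factors so that this slice is a constant. The converse is clear.

(b) The same argument applies, since there is always a product slice in direction $m$. For $m=3$ this holds because a pencil of $2\times2$ matrices has a singular member.

(c) If $d=0$ in (a), apply (b) repeatedly until a nonzero $d$ appears, and renumber the variables. If none appears, the state is a constant, which flips to $x_4$. ∎

The next fact is standard.

**Lemma 2.** *Let $U$ be spanned by a set of monomials that is closed under taking divisors. Then $G\cdot U$ is closed and irreducible, of dimension at most $\dim U+3$.*

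*Proof.* The space $U$ is stable under the Borel subgroup $P$ of translations and rescalings. So $G\cdot U$ is the image of the projective bundle $G\times_P\mathbb P(U)$ over $G/P=(\mathbb P^1)^4$. ∎

We now recall the varieties of the atlas. The affine tangent space to $X$ at $1$ is $\widehat T=\langle1,x_1,x_2,x_3,x_4\rangle$, and the tangential variety is $\tau(X)=G\cdot\widehat T$.

Number the spaces $\langle1,x_i,x_j,x_ix_j\rangle$ from 1 to 6 in the order $ij=12,13,14,23,24,34$. As in [10, proof of Lemma 1], $\operatorname{Osc}_J(X)$ is the variety swept out under $G$ by the sum of $\widehat T$ and the spaces whose numbers lie in $J$.

The variety $Z_i(X)$ of Buczyński and Landsberg [4] is swept out by the sum of the tangent spaces at $1$ and at $x_i$. For example,
$$Z_1(X)=G\cdot\{v_0+v_2x_2+v_3x_3+v_4x_4:\ v_0,v_2,v_3,v_4\in V_1\}. \tag{2}$$

The join $J(Y,Y')$ is the closure of the set of sums $y+y'$ with $y\in Y$ and $y'\in Y'$. The secant varieties are $\sigma=J(X,X)$ and $\sigma_3=J(X,\sigma)$. A *subsecant* variety is the closure of the set of sums of two products that share their factors in prescribed positions.

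## III. The nullcone

### A. Normal forms and the adherence graph

**Proposition 1.** *Up to equivalence and permutation of the qubits, the nilpotent states are exactly the polynomials $q(x_1,x_2,x_3)+x_4$ with $\deg q\le2$.*

*Proof.* These polynomials satisfy (HM) with the weights $(1,1,1,2)$.

Conversely, let $f$ satisfy the inequalities of (HM), with $a_1\le a_2\le a_3\le a_4$. Since $a_2+a_4\ge a_1+a_3$, no monomial of $f$ is divisible by $x_2x_4$ or by $x_3x_4$. So $\partial_4f$ depends only on $x_1$, and it is a product.

By Lemma 1(c) we may assume $f=g(x_1,x_2,x_3)+x_4$. The coefficient of $x_1x_2x_3$ in $g$ is $-B(f)$, which is zero. ∎

In Table I each name stands for the closure of the orbit of the normal form. Permuting the qubits permutes the subscripts, and the last column counts the names so obtained. Row $r$ is the group $Gr_r$ of [10].

**Table I.** The nilpotent orbits.

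| Row | Name | Normal form | $F$ | $T$ | $S$ | Variety | dim | Number |
|---|---|---|---|---|---|---|---|---|
| 1 | $X$ | $x_4$ | 1234 | 1234 | 1234 | $(\mathbb P^1)^4$ | 4 | 1 |
| 2 | $E_{34}$ | $x_3+x_4$ | 12 | 1234 | 1234 | $\mathbb P^1\times\mathbb P^1\times\mathbb P^3$ | 5 | 6 |
| 3 | $W_{234}$ | $x_2+x_3+x_4$ | 1 | 1234 | 1234 | $\mathbb P^1\times\tau((\mathbb P^1)^3)$ | 7 | 4 |
| 4 | $\Gamma_{124}$ | $x_1x_2+x_4$ | 3 | 124 | 1234 | $\mathbb P^1\times\mathbb P^7$, qubit 3 split off | 8 | 4 |
| 5 | $\tau$ | $x_1+x_2+x_3+x_4$ | ∅ | 1234 | 1234 | $\tau(X)$ | 8 | 1 |
| 6 | $O_{12}$ | $x_1x_2+x_3+x_4$ | ∅ | 12 | 1234 | $\operatorname{Osc}_1(X)$ | 9 | 6 |
| 7 | $Z_1$ | $x_1x_2+x_1x_3+x_3+x_4$ | ∅ | 1 | 234 | $Z_1(X)$ | 10 | 4 |
| 8 | $N_4$ | $x_1x_2+x_1x_3+x_2x_3+x_4$ | ∅ | ∅ | 4 | $\operatorname{Osc}_{124}(X)$ | 11 | 4 |

Each orbit depends only on its name, with subscripts read as sets. This is clear except in rows 4 and 7. In row 4, flipping $x_4$ gives the symmetric form $1+x_1x_2x_4$. The form in row 7 is
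$$v_2x_2+v_3x_3+v_4x_4,\qquad v_2,v_3,v_4\in V_1\ \text{pairwise independent}. \tag{3}$$
All such sums are equivalent, because $PGL_2$ is 3-transitive on $\mathbb P^1$ and the $x_j$ can be rescaled. So the orbit is symmetric in the indices $2,3,4$.

**Proposition 2.** *Every nilpotent state lies in one of the orbits of Table I. The variety in row $r$ is $G\cdot U_r$, where $U_r$ is spanned by the divisors of the monomials of the normal form.*

*Proof.* Start from $q+x_4$. A translation of $x_4$ removes the constant term at any stage. We distinguish cases by the number of quadratic monomials in $q$, renumbering $x_1,x_2,x_3$ if necessary.

- *Three.* The quadratic part of $q$ is nondegenerate, so a translation removes the linear part. This is row 8.
- *Two, say $x_1x_2$ and $x_1x_3$.* Translating $x_2$ and $x_1$ removes the terms in $x_1$ and $x_2$. This leaves $x_1x_2+x_1x_3+bx_3+x_4$, with $b\in\{0,1\}$ after rescaling. If $b=1$, this is row 7. If $b=0$, flipping $x_1$ gives $x_1x_4+x_2+x_3$, which belongs to row 6.
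- *One, say $x_1x_2$.* The same translations leave $x_1x_2+bx_3+x_4$. This is row 6 or row 4.
- *None.* We obtain a sum of variables, which belongs to row 1, 2, 3 or 5.

This reduction takes a general element of $U_r$ to the normal form of row $r$. The orbit is therefore dense in $G\cdot U_r$, which is closed by Lemma 2. ∎

**Proposition 3.** *The 30 orbits of Table I are distinct. The inclusions among their closures are exactly those generated, for all choices of indices, by*
$$X\subset E_{ij}\subset W_{ijk}\subset\tau\subset O_{ij}\subset Z_i\subset N_j,\qquad W_{ijk}\subset\Gamma_{ijk}\subset O_{ij}. \tag{4}$$

*Proof.* We first check the columns $F$, $T$ and $S$.

*Column $F$.* We have $i\in F$ exactly when $f|_{x_i=0}$ and $\partial_if$ are linearly dependent. Outside row 1, this happens only when $x_i$ does not occur.

*Column $T$.* By (1), a slice that has degree at most 1, or involves only two variables, has $\operatorname{Det}=0$. This accounts for every index in the column. In rows 4, 6, 7 and 8 the slice $x_3=0$ is $x_1x_2+x_4$, which has $\operatorname{Det}\ne0$. By symmetry this excludes every missing index except the index 4 in row 8. There the slice $x_4=1$ has $\operatorname{Det}=4$.

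*Column $S$.* For every index in the column, $\partial_if$ is a product. For the missing indices it suffices, by symmetry, to consider direction 1 in rows 7 and 8. The slices there are $x_2+x_3$ and polynomials $h(x_2,x_3)+x_4$ with $h$ nonconstant. None is a product.

The 30 triples $(F,T,S)$ are different, so the orbits are distinct. The inclusions (4) are inclusions between the spaces $U_r$, with the variables suitably permuted.

Since $F$, $T$ and $S$ can only grow in a closure, the table limits what each variety can contain. Call rows 1, 2, 3 and 5 *linear*; by (4) they all lie in $\tau$.

- In $N_i$, the condition $i\in S$ excludes $Z_i$ and the other three $N_j$.
- In $Z_i$, the condition $i\in T$ leaves $Z_i$, the $O_{ij}$, the $\Gamma_{ijk}$ and the linear rows.
- In $O_{ij}$, the condition $i,j\in T$ leaves $O_{ij}$, $\Gamma_{ijk}$, $\Gamma_{ijl}$ and the linear rows.
- In $\tau$, the condition $T=1234$ leaves the linear rows.
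- In $\Gamma_{ijk}$, the condition $l\in F$ leaves $\Gamma_{ijk}$, $W_{ijk}$, $E_{ij}$, $E_{ik}$, $E_{jk}$ and $X$. In $W_{ijk}$, the set $T$ also excludes $\Gamma_{ijk}$.
- In $E_{ij}$, the set $F$ leaves $E_{ij}$ and $X$. In $X$ it leaves only $X$.

In each case, all the remaining inclusions follow from (4). ∎

### B. Geometry of the nilpotent orbits

**Theorem 1.** *The nullcone $\mathcal N\subset\mathbb P^{15}$ has four irreducible components $N_1,\dots,N_4$, each of dimension 11, and it consists of exactly 30 orbits. Their normal forms, their closures and their dimensions are given by Table I and its permutations. The adherence graph is (4).*

*Proof.* Propositions 1–3 give the orbits, the graph and the components. It remains to check the columns "Variety" and "dim".

*The varieties.* By Lemma 1(b), $G\cdot U_2$ is the set of states in which qubits 1 and 2 split off, and $G\cdot U_4$ is the set in which qubit 3 splits off. These are also subsecant varieties, since a general sum of two products with those common factors is equivalent to $1+x_3x_4$, respectively $1+x_1x_2x_4$.

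In rows 3, 5, 6 and 8, the set $G\cdot U_r$ is the stated variety by definition. Thus $O_{12},O_{13},O_{14},O_{23},O_{24},O_{34}$ are $\operatorname{Osc}_1,\dots,\operatorname{Osc}_6$, and $N_1,N_2,N_3,N_4$ are $\operatorname{Osc}_{456},\operatorname{Osc}_{236},\operatorname{Osc}_{135},\operatorname{Osc}_{124}$.

In a general element of (2), translations of $x_2$ and $x_3$ remove $v_0$ and leave (3). Hence $Z_1=Z_1(X)$.

*The dimensions.* Rows 1, 2 and 4 are products of projective spaces, of dimensions 4, 5 and 8. By Proposition 3, the only orbits in $\Gamma_{234}$ are the dense one and those of $W_{234}$. So by (1), $W_{234}=\mathbb P^1\times\{\operatorname{Det}=0\}$, which has dimension 7.

Lemma 2 gives $\dim N_4\le11$. Now consider the two chains of irreducible varieties
$$\Gamma_{124}\subsetneq O_{12}\subsetneq Z_1\subsetneq N_4,\qquad W_{234}\subsetneq\tau\subsetneq O_{12}.$$
The first forces the dimensions $8,9,10,11$. The second then forces $\dim\tau=8$. ∎

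The representatives listed in [10] lie in the same orbits as ours. In rows 1–4 they are flips of our forms, in row 7 they have the shape (3), and in rows 5, 6 and 8 they reduce to ours as in Proposition 2.

**Algorithm 1.** *Given a state $f$, compute $F(f)$, $T(f)$, $S(f)$ and $B(f)$. The state is nilpotent if and only if $S(f)\neq\emptyset$ and $B(f)=0$. In that case, read its orbit from Table I.*

The nilpotency test follows from Lemma 1(c) and Proposition 1. Computing $S$ means looking for a common root of the binary quadratic forms given by the $2\times2$ minors of the flattenings of a slice.

**Remark 1.** Figure 1 of [10] agrees with (4), except that it joins each $Z_i$ to all four components. The four edges from $Z_i$ to $N_i$ are not inclusions. Indeed, every point of $N_1$ has a product slice in direction 1, while the slices of the normal form of $Z_1$ in that direction are $x_2+x_3$ and $tx_2+(1+t)x_3+x_4$. The figure was obtained by comparing which covariants in a fixed list vanish, and this gives only a necessary condition for inclusion.

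## IV. The third secant variety

### A. Reduction to normal forms

We identify symmetric polynomials with binary quartics. The polynomial $\sum c_me_m$, where $e_m$ is the $m$-th elementary symmetric polynomial, corresponds to $\sum\binom4m c_mu^{4-m}v^m$. The diagonal subgroup $GL_2\subset G$ acts on quartics in the usual way.

The first case in the next proof is a device from the theory of frustration-free Hamiltonians [2, 11].

**Proposition 4.** *A state lies in $\sigma_3$ if and only if it has a product slice or is equivalent to a symmetric polynomial.*

*Proof.* A polynomial $g(x_1,x_2,x_3)$ is a limit of sums of two products, by row 4 of Table I. Hence $g+dx_4\in\sigma_3$. Symmetric states lie in $\sigma_3$ because, classically, a general binary quartic is a sum of three fourth powers.

Conversely, let $f\in\sigma_3$. Its $4\times4$ flattenings have rank at most 3. So for $j=1,2,3$ there is a nonzero bilinear form $\beta_j\in V_j^*\otimes V_4^*$ whose contraction with $f$ is zero.

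If all three forms have rank two, act on each $V_j$ to make $\beta_j$ the alternating form. Then $f$ is fixed by the transpositions $(j\,4)$, so it is symmetric.

Otherwise, say $\beta_1=u_1\otimes w$. Then $u_1f=A(x_2,x_3)\,v$, where $v$ spans $\ker w$. If $A$ is a product, we are done. If not, $A$ has rank two. Since $\beta_2$ and $\beta_3$ annihilate $Av$, they must have the form $u_2\otimes w$ and $u_3\otimes w$. The slice $wf$ is then annihilated by each of $u_1,u_2,u_3$, so it is a product. ∎

Let $f$ have a product slice without being nilpotent. By Lemma 1(c) and Proposition 1, we may assume $f=g+x_4$ with $\deg g=3$. Translations remove the quadratic and constant terms, and rescalings give
$$x_1x_2x_3+b_1x_1+b_2x_2+b_3x_3+x_4,\qquad b_j\in\{0,1\}. \tag{5}$$
Up to permutation we obtain the forms in Table II. Its rows are the groups $Gr''_1,\dots,Gr''_4$ of [10].

**Table II.** The non-nilpotent orbits with a product slice.

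| Name | Normal form | $S$ | Variety | dim | Number |
|---|---|---|---|---|---|
| $\sigma$ | $x_1x_2x_3+x_4$ | 1234 | $J(X,X)$ | 9 | 1 |
| $Y_{14/23}$ | $x_1x_2x_3+x_1+x_4$ | 1234 | $J(X,E_{14})$ | 10 | 3 |
| $Y_{34}$ | $x_1x_2x_3+x_1+x_2+x_4$ | 34 | $J(E_{13},E_{14})$ | 11 | 6 |
| $Y_4$ | $x_1x_2x_3+x_1+x_2+x_3+x_4$ | 4 | $J(X,W_{123})$ | 12 | 4 |

Flipping $x_4$ turns (5) into $1+x_1x_2x_3x_4+\sum b_jx_jx_4$. Flipping all four variables then replaces each quadratic monomial by the complementary one. It follows that each orbit depends only on its name, where $14/23$ is an unordered partition into pairs.

For the column $S$, note that $\partial_4f=1$ and that $\partial_jf$ is a monomial when $b_j=0$. In the second row, $f|_{x_1=0}=x_4$. In the last two rows, the slices in direction 1 are $1+x_2x_3$ and polynomials $h+x_4$ with $h$ nonconstant. So $1\notin S$, and the other missing indices follow by symmetry.

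### B. Joins and the adherence graph

A general $g+dx_4$ reduces to the last row. By Lemmas 1 and 2, $Y_4$ is therefore the set of states with $4\in S$, and $\dim Y_4\le12$.

Each normal form lies in the join listed beside it. For the first three rows this is seen from
$$x_1x_2x_3+x_4,\qquad x_1x_2x_3+(x_1+x_4),\qquad x_2(x_1x_3+1)+(x_1+x_4).$$
For the last row, write the form as $(x_1x_2x_3+x_1+x_2+x_3+t)+(x_4-t)$. The first summand has $\operatorname{Det}=t^2+4$, so it lies in $W_{123}$ when $t^2=-4$.

Conversely, a general point of each join lies in the corresponding orbit closure.

- For $J(X,X)$, it is equivalent to $1+x_1x_2x_3x_4$.
- For $J(X,E_{14})$, it is equivalent to $x_1x_2x_3+A(x_1,x_4)$. Acting on $V_1$ while fixing $x_1$, we arrange $\partial_4A=1$. This reduces to (5) with $b_2=b_3=0$.
- For $J(E_{13},E_{14})$, it is equivalent to $x_2A(x_1,x_3)+C(x_1,x_4)$. Acting on $V_1$, we arrange $\partial_3A=x_1$ and $\partial_4C=1$. This reduces to (5) with $b_3=0$.
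- For $J(X,W_{123})$, it has a product slice in direction 4, because the summand from $W_{123}$ has a zero slice in that direction.

**Proposition 5.** *The 14 orbits of Table II are distinct and have the stated dimensions. The inclusions among the 44 varieties of Tables I and II are generated by (4) and*
$$\begin{gathered}\sigma\subset Y_{ij/kl}\subset Y_{ik}\subset Y_i,\\ \tau\subset\sigma,\quad \Gamma_{ijk}\subset\sigma,\quad O_{ij}\subset Y_{ij/kl},\quad Z_i\subset Y_{jk},\quad N_i\subset Y_i .\end{gathered}\tag{6}$$

*Proof.* The first line follows by letting the $b_j$ tend to $0$. Tangential and subsecant varieties lie in $\sigma$, and $N_i\subset Y_i$ because $i\in S$ on $N_i$. The two other inclusions follow from
$$x_1x_2+(x_3+x_4)\in J(X,E_{34}),\qquad x_1(x_2+x_3)+(x_3+x_4)\in J(E_{23},E_{34}).$$

We need one further exclusion:
$$O_{ij}\not\subset Y_{ij},\quad\text{and hence}\quad Y_{ij/kl}\not\subset Y_{ij}. \tag{7}$$
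Consider the following closed, $G$-invariant condition: there are nonzero $u\in V_3^*$ and $w\in V_4^*$ such that $uf$ and $wf$ are products and $uwf=0$. The normal form of $Y_{34}$ satisfies it with $\partial_3$ and $\partial_4$. For the normal form $x_3x_4+x_1+x_2$ of $O_{34}$, the only product slices in these directions are $\partial_3f$ and $\partial_4f$, and $\partial_3\partial_4f=1$. This proves (7).

A variety of Table I contains none of Table II, since $B$ vanishes on it. The variety $Y_i$ contains just those with $i\in S$. The variety $Y_{ij}$ can contain only those with $i,j\in S$ that are not excluded by (7). The variety $Y_{ij/kl}$ obeys these restrictions for each of $Y_{ik},Y_{il},Y_{jk},Y_{jl}$, and $\sigma$ obeys them for all six pairs.

In each case the remaining inclusions follow from (4) and (6). No two names contain each other, so the orbits are distinct.

Finally, the chain $\Gamma_{123}\subsetneq\sigma\subsetneq Y_{14/23}\subsetneq Y_{34}\subsetneq Y_4$ starts in dimension 8 and ends in dimension at most 12. This gives the dimensions. ∎

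### C. Completing the atlas with binary quartics

We recall the classical facts about binary quartics. Their invariants are generated by
$$I_2=c_0c_4-4c_1c_3+3c_2^2,\qquad I_3=c_0c_2c_4+2c_1c_2c_3-c_0c_3^2-c_1^2c_4-c_2^3 .$$
A quartic with $I_3=0$ either has a triple root, and is equivalent to $c_0+c_1e_1$, or is equivalent to $1+e_4$. Both cases have already been treated.

For each $\lambda\in\mathbb C$, the quartics with $I_3\ne0$ and $I_2^3=\lambda I_3^2$ form one $GL_2$-orbit, except when $\lambda=27$. In that case they form two orbits, those of $e_2$ and $1+e_2$.

Let $D$ be the sextic invariant of [14]. It is the determinant of the $3\times3$ coefficient matrix of $f\,\partial_3\partial_4f-\partial_3f\,\partial_4f$, a polynomial of degree at most 2 in each of $x_1$ and $x_2$. This polynomial equals $x_1x_2$ for $f=1+e_4$, and $-(x_1^2+x_1x_2+x_2^2)$ for $f=e_2$. So $D(1+e_4)=0$ and $D(e_2)=1$.

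On symmetric states, $D$ is a linear combination of $I_2^3$ and $I_3^2$, and these two values give $D=I_3^2$. Also $B=I_2$. We set
$$\Sigma_\lambda=\sigma_3\cap\{B^3=\lambda D\},\qquad \operatorname{Osc}'(X)=\overline{G\cdot e_2}.$$

**Theorem 2.** *The variety $\sigma_3$ has dimension 13, and $\sigma_3\setminus\mathcal N$ consists of the following orbits.*

1. *The 14 orbits of Table II, with the inclusions (6).*
2. *For each $\lambda\in\mathbb C$, an orbit of dimension 12 that is dense in $\Sigma_\lambda$. Its boundary is $\mathcal N$ if $\lambda\neq27$, and $\mathcal N\cup\operatorname{Osc}'(X)$ if $\lambda=27$.*
3. *The orbit of $e_2$, of dimension 11. Its boundary is $Z_1\cup Z_2\cup Z_3\cup Z_4$.*

*Proof.* By Proposition 4, $\sigma_3$ is the union of the $Y_i$ and of the translates of the $\mathbb P^4$ of symmetric states. This $\mathbb P^4$ is stable under the diagonal $GL_2$, so its translates fill a set of dimension at most $4+9=13$. Since $\sigma_3$ is irreducible and strictly contains $Y_4$, it has dimension 13.

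The invariant $B^3-\lambda D$ does not vanish at $1+e_4$, and this point lies in the closure of every orbit of Table II. Hence $\Sigma_\lambda$ meets none of those orbits, and it has pure dimension 12. It is the union of $\mathcal N$ and the orbits of the one or two classes of quartics attached to $\lambda$.

The nullcone has dimension 11. The orbit of $e_2$ has dimension at most 11, because scaling all the variables together fixes the point $[e_2]$. So the one remaining orbit is dense in $\Sigma_\lambda$. This proves item 2.

Let $\zeta$ be a primitive cube root of unity. The substitution $x_j\mapsto\zeta^j+\varepsilon x_j$, for $j=2,3,4$, turns $e_2$ into
$$\varepsilon\sum_{j=2}^4(x_1-\zeta^j)\,x_j+O(\varepsilon^2).$$
By (3), $\operatorname{Osc}'(X)$ strictly contains $Z_1$, and by symmetry it contains every $Z_i$. Its dimension is therefore 11. The boundary of the orbit lies in $\Sigma_{27}$ and has dimension at most 10. By Theorem 1, it is the union of the $Z_i$. ∎

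The 17 varieties of [10, Theorem 3] are the 14 of Table II together with $\sigma_3^{(1)}(X)=\Sigma_0$, $\operatorname{Osc}'(X)$ and $\sigma_3$. The last three classes are represented by $e_1+e_4$, $e_2$ and $1+e_1+e_4$. The additional hypersurface in the revised atlas of [10] is $\Sigma_{27}$.

**Algorithm 2.** *Let $f\in\sigma_3$.*

1. *If $S(f)\ne\emptyset$ and $B(f)=0$, apply Algorithm 1.*
2. *If $B(f)\neq0$ and $S(f)$ is $\{i\}$ or $\{i,j\}$, return $Y_i$ or $Y_{ij}$.*
3. *If $B(f)\ne0$ and $S(f)=1234$, return $\sigma$ when all three $4\times4$ flattenings have rank 2. Return $Y_{ij/kl}$ when only the flattening $ij/kl$ does.*
4. *If $S(f)=\emptyset$, symmetrize $f$ as in Proposition 4. Return $\operatorname{Osc}'(X)$ if the quartic is a square. Otherwise return $\Sigma_\lambda$ with $\lambda=B(f)^3/D(f)$.*

The ranks in step 3 are read from the first two normal forms of Table II.

**Remark 2.** Figure 3 of [10] joins each $Y_{ij}$ to all four of $Y_1,\dots,Y_4$. The column $S$ shows that $Y_{ij}$ lies only in $Y_i$ and $Y_j$, so twelve edges must be removed. The dimension of $\operatorname{Osc}'(X)$ is listed in [10] as 12, and by Theorem 2 it is 11.

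## V. Conclusion

The states with a separable slice form exactly 44 orbits, all represented, up to permutation, by polynomials $g(x_1,x_2,x_3)+x_4$. The 30 orbits with $\deg g\le2$ make up the nullcone, and the other 14 have $\deg g=3$. Every remaining point of the third secant variety is equivalent to a binary quartic.

For the nullcone, the only general theorem of invariant theory used is the Hilbert–Mumford criterion. The reduction itself shows that the list of orbits is complete, the slices determine the adherence graph, and the graph then determines the dimensions.
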